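\documentclass[letterpaper,11pt]{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Ii}{\mathcal{I}}
\newcommand{\Ll}{\mathcal{L}}
\newcommand{\Mm}{\mathcal{M}}
\newcommand{\Qq}{\mathcal{Q}}
\newcommand{\EE}{\mathfrak{E}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\hh}{\mathbf{h}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\coker}{\operatorname{coker}}

\begin{document}

\title[Chern classes of stable bundles on $\PP^3$]{Chern classes of stable vector bundles\\ of arbitrary rank on $\PP^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
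We determine the Chern classes of the slope-stable vector bundles of rank $r$ on $\PP^3$ with $c_1\equiv 0,\pm1 \pmod r$, for every $r\ge 4$. As a consequence we find the least second Chern class in each rank. For $c_1=0$ it is asymptotic to $\sqrt{8r}$.
\end{abstract}

\maketitle

\section{Introduction}

The first question about moduli of vector bundles on a projective variety is which Chern classes occur for stable bundles. On $\PP^2$ it is answered in every rank in \cite{DLP}. On $\PP^3$ the case of rank $2$ is settled in \cite{H1}. In rank $3$ the sharp bounds for $c_3$ can be found in \cite{EHV}. The values between these bounds have gaps, and they are determined in \cite{C1} for vector bundles and in \cite{MR} for reflexive sheaves. In \cite{S} the Chern characters of semistable torsion-free sheaves are classified up to rank $4$. For such sheaves it is enough to find the largest $c_3$, because one can lower it by taking the kernel of a surjection onto a point. This operation destroys local freeness. To our knowledge, the Chern classes of stable vector bundles on $\PP^3$ were not known for any pair $(r,c_1)$ with $r\ge4$.

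In this paper we determine them for all $r\ge 4$ when $c_1\equiv 0,\pm 1\pmod r$, with no restriction on $c_2$. We work over $\CC$, and stable means slope-stable. After twisting and dualizing we may assume that $c_1\in\{0,-1\}$.

Let $\kk=(k_1,\dots,k_n)$ be a sequence of integers, considered up to order, and let $s_k$ be the number of entries equal to $k$. We write $x_+=\max(x,0)$ and
$$P_+(\kk)=\sum_i(2+k_i)_+,\qquad P_-(\kk)=\sum_i(2-k_i)_+ .$$
We say that $\kk$ is \emph{admissible} if:
\begin{itemize}
\item[(A1)] its entries form an interval of integers containing $0$;
\item[(A2)] if $s_k=1$ and $k\ge1$, then $s_{k+1}\le 1$; if $s_k=1$ and $k\le c_1-1$, then $s_{k-1}\le1$.
\end{itemize}
Let $[u,v]$ denote the string $u,u+1,\dots,v$, which is empty if $u>v$. We say that $\kk$ is \emph{standard} if it consists of three strings
\begin{equation}\label{std}
[-a',a],\quad [1,b],\quad [-b',c_1-1]\qquad (0\le b\le a,\ \ 0\le b'\le a')
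\end{equation}
and of at most one further entry $j$, with $-b'\le j\le b$. Our main result is the following.

\begin{theorem}\label{mt}
Let $r\ge4$, $c_1\in\{0,-1\}$ and $c_2,c_3\in\mathbb Z$. The following are equivalent.
\begin{enumerate}
\item There is a stable vector bundle of rank $r$ on $\PP^3$ with Chern classes $(c_1,c_2,c_3)$.
\item There is an admissible sequence $\kk$ of length $c_2$ such that
\begin{equation}\label{cond}
c_3=c_1c_2-2\sum_i k_i,\qquad
r\le\begin{cases}\min\{P_+(\kk),P_-(\kk)\}&\text{if }c_1=0,\\ P_+(\kk)+1&\text{if }c_1=-1.\end{cases}
\end{equation}
\item There is a standard sequence of length $c_2$ satisfying \eqref{cond}.
\end{enumerate}
\end{theorem}

For example, a stable bundle of rank $4$ with $(c_1,c_2)=(0,8)$ exists exactly when $c_3$ is even, $|c_3|\le44$ and $|c_3|\ne38$. If we forget $c_3$, the answer has a closed form. Put
$$f(1)=2,\quad f(2)=4,\quad f(2a-1)=\binom{a+2}{2},\quad f(2a)=\binom{a+2}{2}+2\quad(a\ge2).$$

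\begin{corollary}\label{c2}
Let $r\ge 4$ and $n\ge1$. There is a stable vector bundle of rank $r$ on $\PP^3$ with $(c_1,c_2)=(0,n)$ if and only if $r\le f(n)$. There is one with $(c_1,c_2)=(-1,n)$ if and only if $r\le\binom{n+2}{2}$.
\end{corollary}

The sequences in Theorem \ref{mt} come from the spectrum. It was introduced in rank $2$ in \cite{BE,H2} and extended to higher rank in \cite{OS}; see \cite{C1,C2} for rank $3$. Conditions (A1) and (A2) are modelled on its known properties in low rank. The usual proofs of these properties rely on the restrictions to general lines and planes, over which one has little control in high rank. We work instead with one strand of the Beilinson monad on $\PP^3$. The idea of reading inequalities from the Chern classes of a cokernel in a linear complex appears in \cite{LP}. We do not claim that every admissible sequence is a spectrum.

For the existence we apply the Serre construction along one curve and its dual along a second, disjoint curve. The resulting families are irreducible, so stability can be checked by specialization. We specialize to a sum $F\oplus\Oo$, as in \cite{Hu}, and to an elementary transformation along a line, as in the construction of instantons in \cite{F}.

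In Sect.~2 we collect the facts on curves that we need and prove $(2)\Leftrightarrow(3)$. In Sect.~3 we study the spectrum and prove $(1)\Rightarrow(2)$. In Sect.~4 and 5 we prove $(3)\Rightarrow(1)$, for $c_1=-1$ and for $c_1=0$. The last section contains the proof of Corollary \ref{c2}. The other residues of $c_1$ modulo $r$ are not treated here, and the first remaining case is this one:

\noindent{\bf Question:} Which Chern classes occur for stable bundles of rank $4$ with $c_1=-2$?

\section{Preliminaries}

We write $\Oo=\Oo_{\PP^3}$, and the degree of a sheaf on $\PP^3$ is its first Chern class. If $E$ has rank $r$ and $c_1\in\{0,-1\}$, the Riemann--Roch theorem gives
\begin{equation}\label{rr}
\begin{gathered}
\chi(E(-2))=(c_3-c_1c_2)/2,\qquad \chi(E(-2))-\chi(E(-1))=c_2,\\
\chi(E)=\chi(E(-2))-2c_2+r+c_1.
\end{gathered}
\end{equation}

\begin{remark}\label{triv}
A subsheaf $G$ of a trivial bundle has degree $\le0$. If $G$ is reflexive of degree $0$, then it is trivial. Indeed, a general projection embeds $G$ in a trivial bundle of the same rank, and in degree $0$ this embedding is an isomorphism in codimension one.
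\end{remark}

A \emph{curve} $Y\subset\PP^3$ is always reduced and locally a complete intersection, but it may be disconnected. Since $H^0(\Oo_Y(l))=0$ for $l<0$, we have
\begin{equation}\label{van}
H^i(\Ii_Y(l))=0\quad(i\ne2,\ -3\le l\le-1),\qquad H^1(\omega_Y(l))=0\quad(l\ge1).
\end{equation}
In particular $\omega_Y(2)$ is $0$-regular, hence globally generated.

For objects $A,G$ of the bounded derived category of $\PP^3$, an \emph{extension} of $G$ by $A$ is an object $E$ in a distinguished triangle $A\to E\to G\to A[1]$. For complexes, $H^i$ denotes hypercohomology. We use the Serre construction in the following form.

\begin{lemma}\label{serre}
Let $Y$ be a curve and $t\in\mathbb Z$. Let $A$ be a bounded complex which, near $Y$, is a vector bundle of rank $\ge2$ placed in degree $0$. Assume that $H^2(A(-t))=0$ and $H^1(A\otimes\omega_Y(3-t))=0$. Then the natural map
$$\Ext^1(\Ii_Y(t),A)\to H^0(A\otimes\omega_Y(4-t))$$
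is surjective, and a general extension of $\Ii_Y(t)$ by $A$ is a vector bundle near $Y$.
\end{lemma}

\begin{proof}
The target is $\Ext^2(\Oo_Y(t),A)$, and the cokernel embeds in $H^2(A(-t))=0$. The sheaf $A\otimes\omega_Y(4-t)$ is $0$-regular. It is thus a globally generated bundle of rank $\ge2$ on $Y$, and a general section vanishes nowhere. The corresponding extension is locally the sum of a free module and of the Koszul extension $0\to\Oo\to\Oo^{\oplus2}\to\Ii_Y\to0$.
\end{proof}

\begin{lemma}\label{curves}
Let $\hh=(h_i)$ consist of the strings $[0,a]$ and $[1,b]$, where $0\le b\le a$, and of at most one further entry $j$ with $0\le j\le b$. There is a curve $Y$ whose degree is the length of $\hh$ and such that
$$\chi(\Ii_Y(-1))=\sum h_i,\qquad h^0(\omega_Y(3))=\sum(h_i+2),\qquad h^0(\Oo_Y)=s_0(\hh).$$
If $Y$ is connected, then $h^0(\Ii_Y(1))=2-\min\{2,s_1(\hh)\}$.
\end{lemma}

We say that such a curve has \emph{type} $\hh$.

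\begin{proof}
Let $C$ be a smooth plane curve of degree $a+1$. If $\hh=[0,a]$, take $Y=C$. Otherwise take $Y=C\cup C'$, where $C'$ is a smooth curve in a second plane and both curves are transversal to the common line of the two planes. If $j$ is absent, let $C'$ have degree $b$ and meet $C$ in $b$ points. If $j$ is present, let $C'$ have degree $b+1$ and meet $C$ in exactly $j$ points.

The number $\chi(\Ii_Y(-1))=\deg Y-\chi(\Oo_Y)$ equals $\binom d2$ for a plane curve of degree $d$. For a nodal union it is the sum of the numbers of the two components and of the number of nodes. This gives the first formula. The second follows from $h^0(\omega_Y(3))=3\deg Y-\chi(\Oo_Y)$. The curve is disconnected only if $j=0$, and then it has two components. A connected $Y$ is a line if $s_1=0$, spans a plane if $s_1=1$, and spans $\PP^3$ if $s_1\ge2$.
\end{proof}

\begin{lemma}\label{comb}
Conditions $(2)$ and $(3)$ of Theorem \ref{mt} are equivalent.
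\end{lemma}

\begin{proof}
A sequence is admissible if and only if it consists of three strings \eqref{std} and of any number of further entries in $[-b',b]$. Indeed, such a sequence satisfies (A1) and (A2). Conversely, let $\kk$ be admissible, with set of entries $[-a',a]$. Take $b\le a$ and $b'\le a'$ maximal such that $s_k\ge2$ on $[1,b]$ and on $[-b',c_1-1]$. Then (A2) gives $s_k\le1$ outside $[-b',b]$. In particular $(3)$ implies $(2)$.

Assume $(2)$. Among the finitely many admissible sequences of length $c_2$ satisfying \eqref{cond}, choose one with $\sum k_i^2$ maximal. Suppose that it has two further entries $j\le j'$, and replace them by $j-1$ and $j'+1$. The new entries lie in $[-b'-1,b+1]$, and each endpoint is used at most once. Hence the new sequence is admissible. The sum is unchanged, $P_+$ and $P_-$ do not decrease by convexity, and $\sum k_i^2$ increases. This contradiction shows that the chosen sequence is standard.
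\end{proof}

\section{The spectrum of a stable bundle of arbitrary rank}

In this section we prove the following result and deduce $(1)\Rightarrow(2)$ from it.

\begin{proposition}\label{spec}
Let $E$ be a stable vector bundle of rank $r\ge2$ with $c_1\in\{0,-1\}$. There is a sequence $\kk$, the spectrum of $E$, such that
\begin{equation}\label{sp}
h^1(E(l))=\sum(k_i+l+2)_+\ \ (l\le-1),\qquad h^2(E(l))=\sum(-k_i-l-2)_+\ \ (l\ge-2).
\end{equation}
It has length $c_2$ and satisfies \eqref{cond} and {\rm(A2)}. Its entries form an interval. If this interval does not contain $0$, then either its largest element is $-1$, or $c_1=0$ and its smallest element is $1$.
\end{proposition}

For a vector bundle $U$ put
$$s(U)=h^1(U(-1))-2h^1(U(-2))+h^1(U(-3)).$$
Since $H^1(U(l))=0$ for $l\ll0$, we have
\begin{equation}\label{sum}
h^1(U(-1))=\sum_{i\ge0}(i+1)\,s(U(-i)).
\end{equation}

\begin{lemma}\label{key}
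Let $U$ be a vector bundle on $\PP^3$.
\begin{itemize}
\item[(a)] Assume that every nonzero subsheaf of $U$ has degree $\le-1$. Then $s(U)\ge0$, and $s(U)=0$ implies $H^1(U(-1))=0$.
\item[(b)] Assume that every nonzero subsheaf of $U$ has degree $\le-2$. If $s(U)=1$, then $s(U(-1))\le1$.
\item[(c)] Assume that $U$ is stable of degree $0$ and rank $\ge2$. Then $s(U)\ge0$, and $s(U)=0$ implies $H^1(U(-1))=0$ or $H^2(U(-2))=0$.
\end{itemize}
\end{lemma}

\begin{proof}
In all three cases $H^0(U)=0$. By Beilinson's theorem, in the form of \cite[Theorem 6.1]{EFS}, there is a complex $\Mm$ with terms
$$\Mm^i=\bigoplus_{j=0}^3H^{i+j}(U(-j))\otimes\Omega^j(j)$$
whose only cohomology is $U$, in degree $0$. Moreover, the components $\Omega^j(j)\to\Omega^{j'}(j')$ of its differential vanish unless $j'<j$. Therefore the terms
$$H^1(U(-3))\otimes\Oo(-1)\to H^1(U(-2))\otimes\Omega^2(2)\to H^1(U(-1))\otimes\Omega^1(1)\to H^1(U)\otimes\Oo$$
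form a subcomplex $\Ll$, in degrees $-2,\dots,1$. The quotient $\Qq=\Mm/\Ll$ starts in degree $-1$, with $\Qq^{-1}=H^2(U(-3))\otimes\Oo(-1)$.

Since $U$ is locally free, the fibre $\Mm(x)$ at any point $x$ is exact in negative degrees. The long exact cohomology sequence shows that the same holds for $\Ll(x)$, and that
\begin{equation}\label{inj}
H^{-1}(\Qq(x))\to H^0(\Ll(x))\quad\text{is injective.}
\end{equation}
Hence $C=\coker(\Ll^{-1}\to\Ll^0)$ is a vector bundle, resolved by the first three terms of $\Ll$, and $\deg C=-s(U)$. For $0\le i,j\le 3$ the group $H^q(\Omega^i(i-j))$ is $\CC$ if $q=i=j$ and is zero otherwise. It follows that
\begin{equation}\label{cohC}
H^q(C)=0\ \text{ for all }q,\qquad h^1(C(-j))=h^1(U(-j))\ \text{ for }j=1,2,3.
\end{equation}

Let $K_0$ be the cohomology sheaf of $\Qq$ in degree $-1$, and let $K\subset C$ be that of $\Ll$ in degree $0$. They are kernels of maps of vector bundles, so they are reflexive. We get a filtration $K_0\subset K\subset C$ with
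$$K_0\subset H^2(U(-3))\otimes\Oo(-1),\qquad K/K_0\subset U,\qquad C/K\subset H^1(U)\otimes\Oo.$$
The three graded pieces have degree $\le0$. Hence $s(U)\ge0$ in all cases.

(a) Suppose that $s(U)=0$. All the pieces have degree $0$, so $K=0$. By Remark \ref{triv} the bundle $C$ is trivial. Now \eqref{cohC} gives first $C=0$ and then $H^1(U(-1))=0$.

(b) Here $\deg C=-1$, so $K=K_0$. Suppose that $K_0\ne0$. Then $K_0\cong\Oo(-1)$, and it is a direct summand of $\Qq^{-1}$. By \eqref{inj} it is a subbundle of $C$. The quotient $C/K$ is then trivial by Remark \ref{triv}, and it has no sections by \eqref{cohC}. So $C\cong\Oo(-1)$, and \eqref{cohC} gives $s(U)=0$, a contradiction. Hence $C\subset H^1(U)\otimes\Oo$. We claim that for some $d\ge1$
\begin{equation}\label{binom}
h^1(U(-2))=\binom d2,\qquad h^1(U(-3))=\binom{d-1}2 .
\end{equation}

Let $C'$ be the saturation of $C$ in $H^1(U)\otimes\Oo$. If $\deg C'=0$, then $C'$ is trivial and the determinant of $C\to C'$ is the equation of a plane $H$. The cokernel is an $\Oo_H$-module of rank one and of depth two at every closed point of $H$, so it is a line bundle $\Oo_H(d)$. Thus $h^1(C(-j))=h^0(\Oo_H(d-j))$ for $j\ge1$. Since $s(U)=1$, we get $d\ge1$ and \eqref{binom}.

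If $\deg C'=-1$, then $C'=C$. The sheaf $G=(H^1(U)\otimes\Oo)/C$ is torsion-free, globally generated and of degree $1$. Its quotients have degree $\ge0$, so it does not contain $\Oo(2)$. Thus $h^1(C(-j))=h^0(G(-j))=0$ for $j\ge2$, which is \eqref{binom} with $d=1$.

Put $t_i=s(U(-i))$. By \eqref{sum} and \eqref{binom} we have $\sum_{i\ge1}t_i=d-1$ and $\sum_{i\ge1}it_i=\binom d2$. By (a) and \eqref{sum}, if some $t_i$ vanishes, then so do all the following ones. Under this condition and the first equality, the sum $\sum it_i$ is at most $\binom d2$, with equality only for $t_1=\dots=t_{d-1}=1$. Hence $t_1\le1$.

(c) Suppose that $s(U)=0$. Then $K_0=0$, and $K$ is a reflexive subsheaf of $U$ of degree $0$. By stability $K=0$ or $K=U$. In the first case we conclude as in (a). In the second case the composition $K\to\Ll\to\Mm$ is an isomorphism in the derived category, so $U$ is a direct summand of $\Ll$. The hypercohomology of $\Ll(-2)$ is concentrated in degree $1$. Hence $H^2(U(-2))=0$.
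\end{proof}

\begin{proof}[Proof of Proposition \ref{spec}]
Put $s_k=s(E(-k))$ for $k\ge0$ and $s_k=s(E^\vee(k))$ for $k<0$. By stability, the bundle defining $s_k$ satisfies the hypothesis of Lemma \ref{key}(a) unless $k=c_1=0$, in which case it satisfies that of (c). It satisfies the hypothesis of (b) if $k\ge1$ or $k\le c_1-1$.

Thus the $s_k$ are the multiplicities of a finite sequence $\kk$, and \eqref{sp} follows from \eqref{sum} and Serre duality. Part (b) gives (A2). Part (a) shows that the positive entries, if any, form an interval starting at $1$, and that the negative entries, if any, form an interval ending at $-1$. If $s_0=0$ and $c_1=-1$, there are no positive entries by (a). If $s_0=0$ and $c_1=0$, all the entries have the same sign by (c).

By stability $H^0(E(l))=H^3(E(l))=0$ for $-2\le l\le0$. So \eqref{sp} gives $\chi(E(l))=-\sum(k_i+l+2)$ for $l=-1,-2$. By \eqref{rr}, the length of $\kk$ is $c_2$, we have $c_3=c_1c_2-2\sum k_i$, and $\chi(E)=r+c_1-\sum(k_i+2)$. Therefore
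$$0\le h^1(E)=h^2(E)-\chi(E)=P_+(\kk)-r-c_1 .$$
If $c_1=0$, the spectrum of $E^\vee$ is $-\kk$, because these two sequences have the same length and the same nonzero entries. So we also have $r\le P_-(\kk)$.
\end{proof}

\begin{proof}[Proof of $(1)\Rightarrow(2)$ in Theorem \ref{mt}]
If the spectrum $\kk$ contains $0$, it is admissible. Otherwise we may assume that all its entries are negative, since for $c_1=0$ the statement is invariant under duality. Then $s_{-1}=P_+(\kk)\ge r+c_1\ge4+c_1$. Replace two entries $-1,-1$ by $0,-2$. The length, the sum and $P_\pm$ do not change. At least $2+c_1$ entries equal to $-1$ remain, so the new sequence is admissible.
\end{proof}

\section{Case $c_1=-1$}

\begin{proposition}
If $c_1=-1$, then $(3)$ implies $(1)$ in Theorem \ref{mt}.
\end{proposition}

\begin{proof}
Let $\kk$ be a standard sequence satisfying \eqref{cond}. By Lemma \ref{curves} there is a curve $Y_+$ whose type consists of the entries $k_i\ge0$. There is also a curve $Y_-$ whose type consists of the numbers $-1-k_i$ with $k_i<0$; we put $Y_-=\emptyset$ if there are none. After a general projective transformation of one of them, the two curves are disjoint. We have
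$$P_+(\kk)=h^0(\omega_{Y_+}(3))+h^0(\Oo_{Y_-})\ge r-1\ge3 .$$

By Lemma \ref{serre} there is a vector bundle $B$ of rank $3$ in an exact sequence
$$0\to\Oo^{\oplus2}\to B\to\Ii_{Y_-}\to0 .$$
By \eqref{van} we have $H^2(B^\vee(-1))=H^1(B(-3))^*=0$. The restriction of $B$ to $Y_+$ is an extension of trivial bundles, so $H^1(B^\vee\otimes\omega_{Y_+}(2))=0$. Again by Lemma \ref{serre}, a general extension of $\Ii_{Y_+}(1)$ by $B^\vee$ is a vector bundle. Its dual $F$ has rank $4$ and fits into
\begin{equation}\label{four}
0\to\Oo(-1)\to F\to B\xrightarrow{\ u\ }\omega_{Y_+}(3)\to0,
\end{equation}
where $u$ is a general section of $B^\vee\otimes\omega_{Y_+}(3)$.

If $Y_-\ne\emptyset$, then $H^0(B)=H^0(\Oo^{\oplus2})$ and $h^0(\omega_{Y_+}(3))\ge2$. Since $H^1(\omega_{Y_+}(3))=0$, the restriction of $u$ to $\Oo^{\oplus2}$ is a general pair of sections. If $Y_-=\emptyset$, then $B=\Oo^{\oplus3}$ and $h^0(\omega_{Y_+}(3))\ge3$. In both cases $H^0(u)$ is injective and $h^1(B)-h^0(B)=h^0(\Oo_{Y_-})-3$. So \eqref{four} gives
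$$H^0(F)=0,\qquad h^1(F)=P_+(\kk)-3\ge r-4 .$$

Choose $r-4$ independent classes in $H^1(F)$. They define an extension
$$0\to F\to E\to\Oo^{\oplus(r-4)}\to0$$
with $H^0(E)=0$ and $c_1(E)=-1$. Additivity of the Euler characteristic and \eqref{rr} give $c_2(E)=\deg Y_++\deg Y_-=c_2$ and
$$\chi(E(-2))=\chi(\Ii_{Y_-}(-2))-\chi(\Ii_{Y_+}(-1))=-\sum k_i .$$
Thus $E$ has the required Chern classes.

By construction $E$ has a filtration whose graded pieces are subsheaves of $\Oo$. Let $G\subset E$ be a nonzero subsheaf of degree $\ge0$. All the graded pieces of the induced filtration of $G$ have degree $0$. Its first nonzero step is then a subsheaf of $E$ of rank one and degree $0$, whose double dual gives a section of $E$. This is impossible. Hence every nonzero subsheaf has degree $\le-1$, and $E$ is stable.
\end{proof}

\section{Case $c_1=0$}

Fix two disjoint nonempty curves $Y_+$ and $Y_-$, and put
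$$n=\deg Y_++\deg Y_--1,\qquad \sigma=\chi(\Ii_{Y_-}(-1))-\chi(\Ii_{Y_+}(-1)),$$
$$p_\pm=h^0(\omega_{Y_\pm}(3))+2-h^0(\Ii_{Y_\mp}(1)).$$

\begin{proposition}\label{exist}
There is a stable vector bundle of rank $r$ with $c_1=0$ in each of the following cases:
\begin{itemize}
\item[(i)] $(c_2,c_3)=(n,2\sigma)$ and $3\le r\le\min\{p_+,p_-\}$;
\item[(ii)] $(c_2,c_3)=(n+1,2\sigma)$, $p_\pm\ge3$ and $4\le r\le\min\{p_++2,p_-+2\}$;
\item[(iii)] $(c_2,c_3)=(n+1,2\sigma+2)$, $p_\pm\ge4$ and $5\le r\le\min\{p_++1,p_-+3\}$.
\end{itemize}
\end{proposition}

Set
$$X=R\mathcal Hom(\Ii_{Y_+}(1),\Oo),\qquad W=\Ii_{Y_-}(1).$$
The complex $X$ has cohomology sheaves $\Oo(-1)$ in degree $0$ and $\omega_{Y_+}(3)$ in degree $1$. In particular $H^0(X)=0$, and $H^1(X(l))=H^0(\omega_{Y_+}(3+l))$ compatibly with multiplication by forms. For a sheaf $B$, let $\EE(B)$ be the set of objects $E$ obtained by two successive extensions
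\begin{equation}\label{two}
X\to A\to B\to X[1],\qquad A\to E\to W\to A[1].
\end{equation}
If $E\in\EE(B)$, then $E\oplus\Oo\in\EE(B\oplus\Oo)$. If $B$ is locally free, the octahedral axiom shows that derived duality identifies $\EE(B)$ with the set $\EE(B^\vee)$ formed after exchanging $Y_+$ and $Y_-$.

We call a sheaf $B$ \emph{adapted} if $\Ext^i(B,X)=\Ext^i(W,B)=0$ for all $i\neq1$. This property is open in flat families and is preserved by extensions. Fix a line $L=\{x=y=0\}$ disjoint from both curves.

\begin{lemma}\label{ext}
\begin{itemize}
\item[(a)] We have $\Ext^i(W,X)=0$ for $i\ne1$, and $\Oo$ is adapted.
\item[(b)] The kernel $B_0$ of a surjection $\Oo^{\oplus m}\to\Oo_L(t)$, with $0\le t\le2$, is adapted.
\item[(c)] For such a kernel, every object of $\EE(\Oo^{\oplus m})$ is isomorphic on $\PP^3\setminus L$ to an object of $\EE(B_0)$.
\end{itemize}
\end{lemma}

\begin{proof}
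By Serre duality, $\Ext^i(G,X)=H^{3-i}(G\otimes^{\mathbf L}\Ii_{Y_+}(-3))^*$ for every $G$. As the curves are disjoint, we get $\Ext^i(W,X)=H^{3-i}(\Ii_{Y_+\cup Y_-}(-2))^*$. We also have $\Ext^i(W,\Oo)=H^{3-i}(\Ii_{Y_-}(-3))^*$. So (a) follows from \eqref{van}.

The group $\Ext^i(\Oo_L(t),X)=H^{3-i}(\Oo_L(t-3))^*$ vanishes for $i\ne2$, and $\Ext^i(W,\Oo_L(t))=H^i(\Oo_L(t-1))$ vanishes for $i\ne0$. This proves (b).

For (c), take $A$ and $E$ as in \eqref{two} with $B=\Oo^{\oplus m}$. Complete the composition $A\to\Oo^{\oplus m}\to\Oo_L(t)$ to a triangle $A_0\to A\to\Oo_L(t)$. Then $A_0$ is an extension of $B_0$ by $X$. Since $\Ext^1(W,\Oo_L(t))=0$, the class of $E$ lifts to $\Ext^1(W,A_0)$.
\end{proof}

\begin{lemma}\label{family}
Let $(B_t)_{t\in T}$ be a flat family of adapted sheaves over an irreducible affine variety. There are an irreducible variety $S$ over $T$ and a perfect complex on $\PP^3\times S$ whose derived fibres at the points above $t$ are, up to isomorphism, exactly the objects of $\EE(B_t)$.
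\end{lemma}

\begin{proof}
By cohomology and base change, the spaces $\Ext^1(B_t,X)$ are the fibres of a vector bundle on $T$. Its total space $T'$ is affine, so the tautological section defines an extension on $\PP^3\times T'$. The fibres of this extension are all the objects $A$ in \eqref{two}. They satisfy $\Ext^i(W,A)=0$ for $i\ne1$, by Lemma \ref{ext}(a) and the hypothesis. We repeat the construction with the spaces $\Ext^1(W,A)$ and obtain $S$ as a vector bundle over $T'$.
\end{proof}

For the three cases of Proposition \ref{exist} we use the following families of adapted sheaves of rank $m=r-2$.
\begin{itemize}
\item[(i)] $B=\Oo^{\oplus m}$, with $m\ge1$.
\item[(ii)] $B=N_\theta\oplus\Oo^{\oplus(m-2)}$, with $m\ge2$, where $N_\theta$ is the cokernel of a nonzero map $\theta\colon\Oo(-1)\to\Omega^1(1)$. For $\theta_0=x\,dy-y\,dx$, the Euler sequence shows that $N_{\theta_0}$ is the kernel of a surjection $\Oo^{\oplus2}\to\Oo_L(1)$. We let $\theta$ vary in an affine open neighbourhood of $\theta_0$ on which $N_\theta$ is adapted. For general $\theta$ it is a null-correlation bundle.
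\item[(iii)] $B=B_q$, with $m\ge3$, is the cokernel of
$$(x,y,q_1,\dots,q_{m-1})\colon\Oo(-2)\to\Oo(-1)^{\oplus2}\oplus\Oo^{\oplus(m-1)},$$
where the $q_i$ are arbitrary quadratic forms. It is an extension of $\Ii_L$ by $\Oo^{\oplus(m-1)}$, hence it is adapted. For $q=0$ it is the kernel of a surjection $\Oo^{\oplus m}\to\Oo_L$. For general $q$ it is locally free, and there is an exact sequence
\begin{equation}\label{dualB}
0\to\Oo\to B^\vee\to\Oo^{\oplus(m-1)}\xrightarrow{\ q\ }\Oo_L(2)\to0 .
\end{equation}
\end{itemize}
In the three cases $(c_2(B),\chi(B(-2)))$ equals $(0,0)$, $(1,0)$ and $(1,1)$. An object $E\in\EE(B)$ has rank $r$ and satisfies
$$c_1(E)=0,\qquad c_2(E)=n+c_2(B),\qquad \chi(E(-2))=\sigma+\chi(B(-2)).$$
By \eqref{rr} it has the Chern classes stated in Proposition \ref{exist}.

\begin{lemma}\label{general}
Assume the inequalities of Proposition \ref{exist}, and let $B$ be general in the corresponding family. Then a general $E\in\EE(B)$ is a vector bundle with $H^0(E)=H^0(E^\vee)=0$.
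\end{lemma}

\begin{proof}
The parameter space is irreducible by Lemma \ref{family}. So it is enough to satisfy each of the open conditions below separately.

Outside $Y_+\cup Y_-$ every $E\in\EE(B)$ is a vector bundle. Let $B'$ be $B$ or $B^\vee$. We claim that
\begin{equation}\label{Bvan}
H^2(B'(-1))=0,\qquad H^1(B'\otimes\omega_{Y_\pm}(2))=0 .
\end{equation}
The first vanishing follows by Serre duality from $H^2(G(-1))=H^1(G(-3))=0$ for $G=\Oo$, $N_\theta$ and $\Ii_L$. For the second, note that $B'|_{Y_\pm}$ is an iterated extension of trivial bundles and of $N_\theta|_{Y_\pm}$. The bundle $N_\theta(1)$ is globally generated, and $H^1(\omega_{Y_\pm}(1))=0$. This proves the claim.

Near $Y_-$ the object $A$ is a vector bundle of rank $m+1\ge2$, an extension of $B$ by $\Oo(-1)$. We have $H^2(X(-1))=H^1(\Ii_{Y_+}(-2))^*=0$. Hence \eqref{van} and \eqref{Bvan} give $H^2(A(-1))=0$ and $H^1(A\otimes\omega_{Y_-}(2))=0$. By Lemma \ref{serre} a general $E$ is a vector bundle near $Y_-$. By duality it is also a vector bundle near $Y_+$.

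Now we consider the sections. In the three cases the pair $(h^0(B),h^0(B^\vee))$ equals
$$(m,m),\qquad(m-2,m-2),\qquad(m-1,\max\{1,m-3\}),$$
where the last value comes from \eqref{dualB}. The hypotheses give $h^0(B)\le p_+-2$ and $h^0(B^\vee)\le p_--2$. The first inequality means that
\begin{equation}\label{room}
h^0(B)+h^0(W)\le h^1(X).
\end{equation}
The evaluation map $H^0(B')\otimes\Oo\to B'$ is injective. Its cokernel is $0$, $N_\theta$, $\Ii_L$, or the kernel of a surjection from a trivial bundle onto $\Oo_L(2)$. All these sheaves are adapted, for either ordering of the two curves. In particular the map
$$\Ext^1(B,X)\to\operatorname{Hom}(H^0(B),H^1(X))$$
is surjective. Thus we may prescribe the connecting map $\delta\colon H^0(B)\to H^1(X)$ of the first triangle in \eqref{two}.

Choose $\xi\in H^1(X(-1))=H^0(\omega_{Y_+}(2))$ which is nonzero on every irreducible component of $Y_+$. Two disjoint curves do not lie in one plane, so multiplication by $\xi$ embeds $H^0(W)$ in $H^1(X)$. By \eqref{room} we can take $\delta$ injective, with image meeting $\xi H^0(W)$ only in $0$. Then $H^0(A)=0$ and $\coker\delta\subset H^1(A)$. Define $E$ by the class
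$$W\to\Oo(1)\xrightarrow{\ \xi\ }X[1]\to A[1].$$
The connecting map $H^0(W)\to H^1(A)$ is injective, so $H^0(E)=0$. The same argument, with $B^\vee$ and the two curves exchanged, gives an $E$ with $H^0(E^\vee)=0$.
\end{proof}

\begin{lemma}\label{stab}
Let $(E_s)_{s\in S}$ be the derived fibres of a perfect complex on $\PP^3\times S$, with $S$ an irreducible variety of positive dimension. Assume that a general $E_s$ is a vector bundle of rank $r$ and degree $0$ with $H^0(E_s)=H^0(E_s^\vee)=0$. Assume that some $E_{s_0}$ is isomorphic, outside a closed set of codimension $\ge2$, to $F\oplus\Oo$, where $F$ is a stable bundle of degree $0$. Then a general $E_s$ is stable.
\end{lemma}

\begin{proof}
Suppose not. By openness of stability, the generic fibre $E$ has a subsheaf of degree $\ge0$ and rank $k$, with $0<k<r$, defined over a finite extension $\Lambda$ of $\CC(S)$. It gives a nonzero section $\tau$ of $\bigwedge^kE$ whose values are decomposable. Since $E$ and $E^\vee=\bigwedge^{r-1}E$ have no sections, we have $2\le k\le r-2$.

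Let $R$ be a discrete valuation ring of $\Lambda$ dominating $\Oo_{S,s_0}$. The pull-back of our complex to $\PP^3_R$ is a vector bundle outside a closed subset of the special fibre which has codimension $\ge2$ in that fibre. After multiplication by a power of the uniformizer, $\tau$ extends to this open set and is not identically zero on the special fibre. Its restriction extends to a nonzero section of $\bigwedge^k(F\oplus\Oo)$ with decomposable values. This section defines a saturated subsheaf $G\subset F\oplus\Oo$ of rank $k$ and degree $\ge0$.

The image of $G$ in $\Oo$ has degree $\le0$, so $G\cap F$ has degree $\ge0$. Its rank is $k$ or $k-1$, hence between $1$ and $r-2$. This contradicts the stability of $F$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{exist}]
Apply Lemma \ref{family} to each of the three families. By Lemma \ref{general} the general member is a vector bundle $E$ with $H^0(E)=H^0(E^\vee)=0$. We prove by induction on $m$ that it is stable.

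In case (i) with $m=1$ the rank is $3$, and the two vanishings are equivalent to stability.

In all three cases the family of rank $m+1$ contains $B\oplus\Oo$ for every $B$ in the family of rank $m$; in case (iii) one takes $q_m=0$. If $F\in\EE(B)$ is a stable bundle, then $F\oplus\Oo\in\EE(B\oplus\Oo)$. So the inductive step follows from Lemma \ref{stab}. This completes case (i).

It remains to start the induction in case (ii), where $m=2$, and in case (iii), where $m=3$. In both cases $p_\pm\ge m+1$. By case (i) there is a stable bundle $F\in\EE(\Oo^{\oplus(m-1)})$. Let $B_0$ be the member of our family given by $\theta=\theta_0$, respectively by $q=0$. By Lemma \ref{ext}(c), some object of $\EE(B_0)$ is isomorphic to $F\oplus\Oo$ outside $L$. We conclude again by Lemma \ref{stab}.
\end{proof}

\begin{proof}[Proof of $(3)\Rightarrow(1)$ in Theorem \ref{mt} for $c_1=0$]
Let $\kk$ be a standard sequence satisfying \eqref{cond}. By duality we may assume that the further entry $j$, if present, is $\le0$. Let $\kk'$ be the union of the three strings \eqref{std}. Take disjoint curves $Y_+$ of type $([0,a],[1,b])$ and $Y_-$ of type $([0,a'],[1,b'])$. By Lemma \ref{curves}, the length of $\kk'$ is $n$, its sum is $-\sigma$, and $p_\pm=P_\pm(\kk')$.

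(a) If $j$ is absent, we apply Proposition \ref{exist}(i).

(b) Suppose that $j<0$, so that $b'\ge1$. Replace $Y_-$ by a curve of type $([0,a'],[1,b'],-j)$. For the new pair, $n$ and $-\sigma$ are the length and the sum of $\kk$, while $p_-=P_-(\kk)$ and $p_+=P_+(\kk')$. We have $P_+(\kk)=P_+(\kk')$ if $j\le-2$, and $P_+(\kk)=P_+(\kk')+1$ if $j=-1$. So Proposition \ref{exist}(i) gives the bundle, unless $j=-1$ and $r=P_+(\kk)$.

In that case we return to the original curves. Since $b'\ge1$, we have $p_\pm\ge4$. Moreover $r=p_++1\ge5$ and $r\le P_-(\kk)=p_-+3$. We apply Proposition \ref{exist}(iii).

(c) Suppose that $j=0$. Then $P_\pm(\kk)=p_\pm+2$. If $a+a'>0$, we have $p_\pm\ge3$ and we apply Proposition \ref{exist}(ii). Otherwise $\kk=(0,0)$ and $r=4$. In this case let $Y_+$ be a pair of skew lines and let $Y_-$ be a third line, disjoint from both. Then $n=2$, $\sigma=0$ and $p_\pm=4$, so Proposition \ref{exist}(i) applies.
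\end{proof}

This completes the proof of Theorem \ref{mt}.

\section{On the second Chern class}

\begin{proof}[Proof of Corollary \ref{c2}]
By Theorem \ref{mt} we have to maximize the bound for $r$ in \eqref{cond} over the admissible sequences $\kk$ of length $n$.

Let $c_1=-1$. By (A1) the $i$-th smallest nonnegative entry is at most $i-1$, and each negative entry contributes at most $1$ to $P_+$. Hence $P_+(\kk)+1\le\binom{n+2}2$, with equality for $\kk=[0,n-1]$.

Let $c_1=0$. The value $P_+=P_-=f(n)$ is attained by $[1-a,a-1]$ if $n=2a-1$, and by the same string with one more $0$ if $n=2a$. For the upper bound we use the inequality $f(i+1)\ge f(i)+2$, valid for all $i\ge1$. If $1$ does not occur in $\kk$, then $P_+\le2n\le f(n)$. If $-1$ does not occur, the same holds for $P_-$.

Assume that both occur. Let $t$ be the number of entries $\ge2$, and let $t'$ be the number of entries $\le-2$. By symmetry we may assume that $e=t'-t\ge0$. Remove these entries, together with one copy each of $-1$, $0$ and $1$. There remain $z$ entries in $\{-1,0,1\}$, whose sum $v$ is at most $z$. By (A1),
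$$P_+\le f(2t+3)+2z+v,\qquad P_-\le f(2t'+3)+2z-v,$$
and we have $n=(2t+3)+z+e=(2t'+3)+z-e$. If $z\le e$, then
$$P_+\le f(2t+3)+2(z+e)\le f(n).$$
If $z\ge e$, then
$$P_++P_-\le\big(f(2t+3)+2(z+e)\big)+\big(f(2t'+3)+2(z-e)\big)\le2f(n).$$
In both cases $\min\{P_+,P_-\}\le f(n)$.
\end{proof}

\begin{remark}
For fixed $c_1$ and $c_2$, the largest possible rank is not a monotone function of $|c_3|$. For $(c_1,c_2)=(0,8)$, Theorem \ref{mt} says that a stable bundle of rank $r\ge4$ exists if and only if $r\le r_{\max}$, where $r_{\max}$ is as follows:
\begin{center}
\begin{tabular}{|c|c|c|c|c|c|c|c|c|c|c|c|c|}
\hline
$|c_3|/2$&0&1&2&3&4&5&6&7&8&9&10&11\\ \hline
$r_{\max}$&17&16&15&14&15&12&13&12&11&10&9&8\\ \hline\hline
$|c_3|/2$&12&13&14&15&16&17&18&19&20&21&22&$\ge23$\\ \hline
$r_{\max}$&10&9&8&7&6&5&4&--&6&5&4&--\\ \hline
\end{tabular}
\end{center}
A dash means that no rank $r\ge4$ occurs.
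\end{remark}

\end{document}
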